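\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bussproofs}

\newcommand{\Bes}{\mathsf{Be\mbox{-}S}}
\newcommand{\At}{\mathsf{At}}
\newcommand{\Atb}{\At_\bot}
\newcommand{\NEB}{\mathsf{NE_B}}
\newcommand{\NEW}{\mathsf{NE_W}}
\newcommand{\IPC}{\mathsf{IPC}}
\newcommand{\Ex}{\mathsf{Ex}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\val}[1]{[\![#1]\!]}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{The logic of weak ecumenical validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barroso-Nascimento, Pereira and Pimentel gave two base-extension semantics in which classical proof is understood as consistency. They axiomatized the strong, monotonic one and asked for a proof system for the weak, non-monotonic one. We present a natural deduction system $\NEW$ that is complete for the weak semantics. It is sound for all formulas over bases containing \textit{ex falso}, and over arbitrary bases it is sound for a fragment that includes Prawitz's propositional language. We then show that these results cannot be pushed further. The system is the least substitution-closed logic containing weak validity, and no substitution-closed logic captures weak validity exactly. Derivability in $\NEW$ is PSPACE-complete, whereas weak validity is coNEXPTIME-hard. Finally, completeness holds for all sets of premises that leave infinitely many atoms unused, and this condition is sharp. Without it, the weak and the strong consequences of a single decidable set are as complex as true second-order arithmetic.
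\end{abstract}

\section{Introduction}

{\em Which inferences are correct if a classical proof is a proof of consistency?} In base-extension semantics ($\Bes$)~\cite{Sandqvist} a formula is evaluated in a system of atomic rules, called a base, and in the extensions of that system. Barroso-Nascimento, Pereira and Pimentel~\cite{BPP} used this setting to bring classical and intuitionistic proofs together, in the spirit of Prawitz's ecumenism~\cite{Prawitz}. They require bases to be consistent and give each formula an intuitionistic version $A^i$ and a classical version $A^c$.

There are then two ways of reading $A^c$. In the {\em strong} semantics it says that $A^i$ is consistent with every extension of the base. This amounts to $\neg\neg A^i$, and the main theorem of~\cite{BPP} is that a natural deduction system $\NEB$ is sound and complete for this reading. In the {\em weak} semantics $A^c$ says only that $A^i$ is consistent with the base at hand. Classical proofs can now be lost when rules are added. The formula $A^c\lor\neg A^i$ becomes valid, and disjunction elimination becomes unsound. Finding a proof system for the weak semantics is left open in~\cite{BPP}. The subsequent paper~\cite{BWP} obtains a sound and complete $\Bes$ for Prawitz's propositional system, but that result does not cover the weak semantics.

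In this paper we extend the completeness theorem to the weak semantics and determine how far it can be extended. The starting point is that, for an atom $p$, the weak disjunction $p^c\lor B$ is equivalent to $\neg p^i\to B$. In short:
\begin{quote}
{\em To offer a classical alternative is to say what follows if it is refuted.}
\end{quote}
This leads to a system $\NEW$ which differs from $\NEB$ only in its rules for disjunction. The difficult case is a classical conjunction with classical conjuncts, which asks for one extension of the base that keeps several possibilities open at once. Our results are the following.

\begin{enumerate}
\item $\NEW$ is complete for weak validity, for every set of premises that leaves infinitely many atoms unused. It is sound for all formulas over the bases that contain \textit{ex falso}. Over arbitrary bases it is sound for the {\em simple} formulas, which include all those without classical conjunctions (Theorems~\ref{thm:sound} and~\ref{thm:complete}). The theorem of~\cite{BPP} corresponds to the case in which no classical formula occurs (Remark~\ref{rem:strong}).

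\item No schematic calculus does better. Every substitution-closed logic that contains weak validity contains $\NEW$, and none coincides with weak validity (Theorem~\ref{thm:least}). Moreover, weak validity is coNEXPTIME-hard (Theorem~\ref{thm:nexp}), while $\NEW$ is in PSPACE.

\item The condition on the premises cannot be relaxed, in the weak or in the strong semantics. If only finitely many atoms are kept in reserve, the consequences of a decidable set can be many-one equivalent to true second-order arithmetic (Theorem~\ref{thm:soa}).
\end{enumerate}

Several ideas come from earlier work. Makinson~\cite{Makinson} used maximal bases in classical $\Bes$, and our completeness proof is an algebraic form of Sandqvist's simulation argument~\cite{Sandqvist}. Failures of substitution are known for $\Bes$ with Kripke's clause for disjunction~\cite{Piecha,Stafford}, and Lemma~\ref{lem:star} is a relative of the split property of inquisitive logic~\cite{CIY}. That rules cannot always be exchanged for premises is shown by an example of Sandqvist, discussed by Gheorghiu~\cite{Search}. Gheorghiu also proves there that support in a finitely presented base is proof search, and he discusses non-compactness in a first-order setting in~\cite{Arith}. What Theorem~\ref{thm:soa} adds is the exact degree of the failure, already for propositional formulas. Our metatheory is classical throughout.

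Section~\ref{sec:bes} fixes the terminology and Section~\ref{sec:weak} analyses the weak disjunction. In Section~\ref{sec:ND} we define $\NEW$ and prove soundness and completeness. Sections~\ref{sec:efq} and~\ref{sec:fresh} show that the hypotheses of these two theorems are needed.

\section{Base extension semantics}\label{sec:bes}

\subsection{Basic definitions}

We follow~\cite{BPP}. Let $\At$ be a countably infinite set of atoms. The elements of $\Atb=\At\cup\{\bot\}$ are the {\em basic sentences}.

\begin{definition}[Bases]
An {\em atomic rule} has the form
\[(P_1\Rightarrow p_1,\ \ldots,\ P_n\Rightarrow p_n)\,/\,t,\]
where $n\geq0$, $p_j,t\in\Atb$ and each $P_j\subseteq\Atb$ is finite. It infers $t$ from deductions of $p_1,\dots,p_n$, discharging $P_j$ in the $j$-th one. We omit $P_j$ when it is empty, and call the rule an {\em axiom} when $n=0$. For a set $S$ of rules, $Q\vdash_S t$ means that $t$ is deducible in $S$ from assumptions in $Q$. A {\em base} is a set $S$ of rules such that $\nvdash_S\bot$. An {\em extension} of $S$ is a base containing $S$.
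\end{definition}

We write $S+Q$ for $S$ together with an axiom for each member of $Q$. Thus $P\vdash_{S+Q}t$ iff $P,Q\vdash_S t$. A base is {\em explosive} if it extends $\Ex=\{\bot/p\mid p\in\At\}$. It {\em decides} an atom $p$ if $\vdash_S p$ or $p\vdash_S\bot$.

A rule as above is {\em valid} in $S$ if, for each finite $Q$, we have $Q\vdash_S t$ whenever $Q,P_j\vdash_S p_j$ for all $j$. The set $\overline S$ of rules valid in $S$ contains $S$. By induction on deductions, it has the same deducibility relation as $S$.

\begin{definition}[Saturation]
A base $S$ is {\em $t$-saturated} if $\nvdash_S t$ and every proper extension of $S$ derives $t$. It is {\em saturated} if it is $t$-saturated for some $t\in\Atb$. The $\bot$-saturated bases are called {\em maximal}.
\end{definition}

\begin{lemma}\label{lem:zorn}
If $\nvdash_S t$, then the base $S$ has a $t$-saturated extension. A saturated base contains every rule valid in it. A maximal base decides every atom.
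\end{lemma}
\begin{proof}
The first claim follows from Zorn's lemma, as deductions are finite. If $S$ is $t$-saturated, then $\overline S$ is an extension not deriving $t$, so $\overline S=S$. If $S$ is maximal and $p\nvdash_S\bot$, then $S+\{p\}$ is a base and hence equals $S$.
\end{proof}

\subsection{Ecumenical language}

The formulas are $p^i$ and $p^c$ for $p\in\Atb$, and $(A\circ B)^i$ and $(A\circ B)^c$ for formulas $A,B$ and $\circ\in\{\land,\lor,\to\}$. A formula is {\em intuitionistic} or {\em classical} according to its outermost superscript, and $A^i,A^c$ denote its two versions. Basic sentences and connectives written without a superscript are intuitionistic. We abbreviate $A\to\bot$ by $\neg A$ and $\bot\to\bot$ by $\top$, and define $\leftrightarrow$ as usual.

A formula is {\em pure} if $c$ does not occur in it. Pure formulas are those of intuitionistic propositional logic, $\IPC$. The {\em complexity} of a formula is its number of connectives plus its number of superscripts $c$. The {\em conjuncts} of $B\land C$ are those of $B$ and those of $C$, and any other formula is its own only conjunct. A formula is {\em persistent} if it has no classical conjunct.

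The next definition separates what a formula asserts from what it keeps open.

\begin{definition}[Kernel, branches and leaves]
The {\em kernel} $A^+$, the list $A^-$ of {\em branches}, and the {\em leaves} of $A$ are defined as follows.
\begin{enumerate}
\item If $A$ is intuitionistic and not a conjunction, then $A^+=A$, there are no branches, and $A$ is the only leaf.
\item If $A=B\land C$, then $A^+=B^+\land C^+$. The branches and the leaves are those of $B$ followed by those of $C$.
\item If $A=B^c$, then $A^+=\top$ and the leaves are those of $B^i$. If $B^i$ has no branches, the only branch of $A$ is $(B^i)^+$. Otherwise the branches of $A$ are the formulas $(B^i)^+\land D$ with $D\in(B^i)^-$.
\end{enumerate}
\end{definition}

Kernels and branches are conjunctions of leaves and copies of $\top$, so they are persistent. A formula $A$ is persistent iff it has no branches, and in that case $A^+=A$.

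\begin{example}
The only branch of $p^c$ is $p$. Up to redundant copies of $\top$, the branches of $(p\land q^c\land r^c)^c$ are $p\land q$ and $p\land r$.
\end{example}

\begin{definition}[Simple formulas]
A formula is {\em plain} if each of its classical conjuncts has exactly one branch, or if all its leaves are basic sentences. A formula is {\em simple} if both disjuncts of every disjunction occurring in it, classical or intuitionistic, are plain.
\end{definition}

Every formula without a subformula $(B\land C)^c$ is simple. This covers Prawitz's propositional language, which has a single conjunction.

\section{Weak ecumenical semantics}\label{sec:weak}

We recall the semantics of~\cite{BPP}. We say that $S$ {\em supports} $A$ if $\Vdash^L_S A$, and we write $\Vdash^G_S A$ if every extension of $S$ supports $A$.

\begin{definition}[Weak validity]\label{def:weak}
Below, $S'$ ranges over the extensions of the base $S$.
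\begin{enumerate}
\item $\Vdash^L_S p^i$ iff $\vdash_S p$, for $p\in\Atb$;
\item $\Vdash^L_S p^c$ iff $p\nvdash_S\bot$, for $p\in\Atb$;
\item $\Vdash^L_S A^c$ iff $A^i\nVdash^L_S\bot$, for compound $A$;
\item $\Vdash^L_S A\land B$ iff $\Vdash^L_S A$ and $\Vdash^L_S B$;
\item $\Vdash^L_S A\to B$ iff $A\Vdash^G_S B$;
\item $\Vdash^L_S A\lor B$ iff, for all $S'$ and $t\in\Atb$, if $A\Vdash^L_{S'}t$ and $B\Vdash^L_{S'}t$ then $\vdash_{S'}t$;
\item $A\Vdash^L_S B$ iff every $S'$ that supports $A$ supports $B$;
\item $\Gamma\Vdash^G_S A$ iff, for all $S'$, if $\Vdash^G_{S'}B$ for every $B\in\Gamma$ then $\Vdash^G_{S'}A$;
\item $\Gamma\Vdash A$ iff $\Gamma\Vdash^G_S A$ for every base $S$.
\end{enumerate}
\end{definition}

We abbreviate $\Gamma\Vdash^G_{\Ex}A$ by $\Gamma\Vdash_{\Ex}A$. This is weak validity restricted to explosive bases, and it follows from $\Gamma\Vdash A$.

{\em Strong validity}, $\Gamma\vDash A$, is obtained by requiring the conditions in Clauses 2 and 3 to hold in all extensions of $S$. Every formula is then monotonic, and $A^c$ is equivalent to $\neg\neg A^i$~\cite{BPP}. On pure formulas $\vDash$ and $\Vdash$ coincide.

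\subsection{Monotonicity}

\begin{lemma}\label{lem:mono}
Let $S$ be a base and $D$ a persistent formula.
\begin{enumerate}
\item If $S$ supports $D$, so does every extension of $S$.
\item $S$ supports $\neg D$ iff no extension of $S$ supports $D$.
\item $S$ supports $A^c$ iff some extension of $S$ supports $A^i$. Hence, if an extension of $S$ supports $A^c$, so does $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clauses 1, 5 and 6 are stable under extension, which gives (1). No base supports $\bot$, which gives (2), and also (3) for compound $A$. For a basic sentence $p$, some extension of $S$ derives $p$ iff $S+\{p\}$ is a base, that is, iff $p\nvdash_S\bot$.
\end{proof}

\subsection{Basic lemmata}

The first two lemmas reduce global validity to what happens at saturated bases.

\begin{lemma}\label{lem:or}
$S$ supports $A\lor B$ iff every saturated extension of $S$ supports $A$ or supports $B$.
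\end{lemma}
\begin{proof}
($\Rightarrow$) Suppose that a $t$-saturated extension $T$ supports neither. Its proper extensions all derive $t$, so $A\Vdash^L_T t$ and $B\Vdash^L_T t$. Clause 6 gives $\vdash_T t$, a contradiction.

($\Leftarrow$) Let $S'\supseteq S$ satisfy $A\Vdash^L_{S'}t$ and $B\Vdash^L_{S'}t$. A $t$-saturated extension of $S'$ would support $A$ or $B$, and hence derive $t$. So there is no such extension, and $\vdash_{S'}t$ by Lemma~\ref{lem:zorn}.
\end{proof}

\begin{lemma}\label{lem:global}
$\Vdash^G_S A$ iff every saturated extension of $S$ supports $A$.
\end{lemma}
\begin{proof}
Only ($\Leftarrow$) needs proof. We argue by induction on $A$, for all $S$ at once. The hypothesis passes to extensions, so in each case it suffices to show that $S$ supports $A$.

For basic sentences use Lemma~\ref{lem:zorn}, for conjunctions the induction hypothesis, and for disjunctions Lemma~\ref{lem:or}. If $A$ is classical, a maximal extension of $S$ supports it, and so does $S$ by Lemma~\ref{lem:mono}(3). Let $A=B\to C$, and let $S'\supseteq S$ satisfy $\Vdash^G_{S'}B$. Each saturated extension $T$ of $S'$ supports $B\to C$ and satisfies $\Vdash^G_TB$, so it supports $C$. By the induction hypothesis, $\Vdash^G_{S'}C$.
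\end{proof}

If $S$ decides all atoms in a set $V$, its {\em valuation} on $V$ makes true exactly the atoms that $S$ derives. Classical valuations are extended to formulas by ignoring superscripts.

\begin{lemma}\label{lem:decided}
If $S$ decides the atoms of $A$, then $S$ supports $A$ iff $A$ is true under the valuation of $S$.
\end{lemma}
\begin{proof}
All extensions of $S$ decide these atoms and have the same valuation on them. The result follows by induction on $A$, using Lemma~\ref{lem:mono}(3) for classical formulas and Lemma~\ref{lem:or} for disjunctions.
\end{proof}

\subsection{Weak ecumenical behaviour}

We now describe the support of a formula in terms of persistent formulas. This is the central step, and the only place where the hypotheses of the soundness theorem are used.

\begin{lemma}\label{lem:star}
If $S$ supports $A$, then
\begin{equation}\tag{$\star$}
S\text{ supports }A^+\text{, and each branch of }A\text{ is supported by some extension of }S.
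\end{equation}
The converse holds if $A$ is plain, and it holds for every $A$ if $S$ is saturated and explosive.
\end{lemma}
\begin{proof}
The first claim is proved by induction on $A$, and only $A=B^c$ needs comment. Some extension $S'$ supports $B^i$, and hence $(B^i)^+$. Each branch of $B^i$ is supported by an extension of $S'$, and that extension still supports $(B^i)^+$.

For the converse, notice that $(\star)$ holds for $A$ iff it holds for each conjunct of $A$, and that an intuitionistic conjunct is its own kernel. So it suffices to show that $S$ supports a classical formula $C=B^c$ satisfying $(\star)$. There are three cases.

\medskip\noindent
Case 1: $C$ has exactly one branch. We use induction on complexity. Let $S'\supseteq S$ support that branch. Then $(\star)$ holds for $B^i$ at $S'$. Now $B^i$ has at most one classical conjunct, and this conjunct has one branch. By the induction hypothesis $S'$ supports $B^i$, so $S$ supports $C$.

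\medskip
In the two remaining cases we shall find a finite family $\mathcal E$ of extensions of $S$ such that each branch of $C$ is supported by a member of $\mathcal E$, and
\begin{itemize}
\item[$(\dagger)$] if all members of a non-empty $\mathcal F\subseteq\mathcal E$ support a leaf of $C$, then so does $\bigcap\mathcal F$.
\end{itemize}
Let us see that this suffices. Let $H$ be a formula whose leaves are leaves of $C$, and let $\mathcal F\subseteq\mathcal E$ be non-empty. We claim that $\bigcap\mathcal F$ supports $H$, provided that all members of $\mathcal F$ support $H^+$ and each branch of $H$ is supported by some member of $\mathcal F$.

The claim is proved by induction on $H$. For a leaf it is $(\dagger)$, and for a conjunction it is immediate. If $H$ is classical, let $\mathcal F'$ consist of the members of $\mathcal F$ that support $(H^i)^+$. By the definition of the branches of $H$, the family $\mathcal F'$ is non-empty and each branch of $H^i$ is supported by one of its members. So $\bigcap\mathcal F'$ supports $H^i$. As it extends $\bigcap\mathcal F$, the latter supports $H$.

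Taking $H=C$ and $\mathcal F=\mathcal E$, we find that the extension $\bigcap\mathcal E$ of $S$ supports $C$. Therefore $S$ supports $C$.

\medskip\noindent
Case 2: the leaves of $C$ are basic sentences. For each branch, put in $\mathcal E$ a maximal extension of $S$ that supports it. A maximal base contains an axiom for every atom it derives, so $(\dagger)$ holds.

\medskip\noindent
Case 3: $S$ is saturated and explosive. Let $V$ be the set of atoms of $C$, and let $\Sigma$ be the set of valuations on $V$ of maximal extensions of $S$. For $\sigma\in\Sigma$ consider the rule $R_\sigma$ with conclusion $\bot$ whose premises are $p$ for each $p\in V$ true under $\sigma$, and $p\Rightarrow\bot$ for each $p\in V$ false under $\sigma$.

Some extension of $S$ derives all these premises, so $R_\sigma\notin S$. By Lemma~\ref{lem:zorn}, $R_\sigma$ is not valid in $S$. This means that there is a finite set $Q_\sigma$ such that $S+Q_\sigma$ is a base which decides $V$ with valuation $\sigma$. Put
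\[E_\sigma=\overline{S+Q_\sigma}\qquad\text{and}\qquad\mathcal E=\{E_\sigma\mid\sigma\in\Sigma\}.\]
Each branch of $C$ is supported by a maximal extension of $S$. By Lemma~\ref{lem:decided}, it is then supported by some $E_\sigma$.

To prove $(\dagger)$, let $\mathcal F=\{E_\sigma\mid\sigma\in\Sigma'\}$, and let $U$ be a leaf supported by all its members. Then $U$ is true under every $\sigma\in\Sigma'$. Let $T$ be a $t$-saturated extension of $\bigcap\mathcal F$. The rule
\[(Q_\sigma\Rightarrow t)_{\sigma\in\Sigma'}\,/\,t\]
belongs to every member of $\mathcal F$, and hence to $T$. So $Q_\sigma\nvdash_T t$ for some $\sigma\in\Sigma'$. Since $T$ is explosive, $Q_\sigma\nvdash_T\bot$ as well. Thus $T+Q_\sigma$ is an extension of $T$ not deriving $t$, and it equals $T$. It follows that $T$ decides $V$ with valuation $\sigma$, so $T$ supports $U$. By Lemma~\ref{lem:global}, $\bigcap\mathcal F$ supports $U$.
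\end{proof}

\begin{definition}[Translation]
The translation $\tau$ into pure formulas fixes basic sentences and commutes with $\land$ and $\to$. Moreover $\tau(A^c)=\neg\neg\tau(A^i)$, and
\[\tau(A\lor B)=\bigl(\tau(A^+)\lor\tau(B^+)\bigr)\land\bigwedge_{D\in A^-}(\neg\tau D\to\tau B)\land\bigwedge_{D\in B^-}(\neg\tau D\to\tau A),\]
where empty conjunctions are omitted.
\end{definition}

The recursion is well founded, because the leaves of $A$ and $B$ have smaller complexity than $A\lor B$. Notice that $\tau$ fixes pure formulas and introduces no new atoms.

\begin{example}
The formula $\tau(p^c\lor B)$ is equivalent to $\neg p\to\tau B$. In particular, $\tau(p^c\lor q^c)$ is equivalent to $\neg(\neg p\land\neg q)$, which is Prawitz's classical disjunction.
\end{example}

Let $\mathcal K$ be the Kripke model whose points are the saturated bases, ordered by inclusion, in which a base forces the atoms it derives.

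\begin{theorem}\label{thm:kripke}
Suppose that $A$ is simple or that $S$ is explosive. Then $\Vdash^G_S A$ iff every saturated extension of $S$ forces $\tau A$ in $\mathcal K$. Consequently, $\Vdash^G_SA$ iff $\Vdash^G_S\tau A$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:global} it suffices to show, for saturated $S$, that $\Vdash^G_SA$ iff $S$ forces $\tau A$. We use induction on complexity. Basic sentences and conjunctions are immediate.
\begin{enumerate}
\item $A=B\to C$. By Lemma~\ref{lem:global}, if $B\Vdash^G_SC$ fails then it fails at a saturated extension $T$, in the sense that $\Vdash^G_TB$ but not $\Vdash^G_TC$. So the clause for implication may be restricted to saturated extensions, and the induction hypothesis applies.

\item $A=B^c$. By Lemma~\ref{lem:mono}(3), $\Vdash^G_SB^c$ iff all maximal extensions of $S$ support $B^i$. Every point of $\mathcal K$ lies below a maximal base. So, by the induction hypothesis, this condition says that $S$ forces $\neg\neg\tau(B^i)$.

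\item $A=B\lor C$. Let $T$ range over the saturated extensions of $S$. The induction hypothesis applies to $B$, $C$ and their leaves. Hence, if $U$ is the kernel or a negated branch of $B$ or $C$, then $T$ supports $U$ iff it forces $\tau U$. Moreover, both directions of Lemma~\ref{lem:star} apply to $B$ and $C$ at $T$.

($\Rightarrow$) By Lemma~\ref{lem:or}, $S$ supports $B$ or $C$, so it forces $\tau(B^+)\lor\tau(C^+)$. Suppose that $T$ forces $\neg\tau D$ for some $D\in B^-$. Then no extension of $T$ supports $B$, so all saturated extensions of $T$ support $C$. Thus $\Vdash^G_TC$, and $T$ forces $\tau C$. The branches of $C$ are treated symmetrically.

($\Leftarrow$) Each $T$ supports $B^+$ or $C^+$, say $B^+$. If $T$ does not support $B$, then by Lemma~\ref{lem:star} it supports $\neg D$ for some $D\in B^-$. So $T$ forces $\tau C$ and therefore supports $C$. By Lemma~\ref{lem:or}, $S$ supports $B\lor C$.
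\end{enumerate}
The last claim follows by applying the first to the pure formula $\tau A$.
\end{proof}

\section{An ecumenical proof system for weak ecumenical validity}\label{sec:ND}

The system $\NEW$ consists of the usual intuitionistic rules for $\land$, $\to$ and $\bot$, together with the rules in Fig.~\ref{fig:NEW}. When both disjuncts are persistent, its rules for disjunction are the ordinary ones. The system $\NEB$ of~\cite{BPP} is obtained by using the ordinary rules for all disjunctions instead.

\begin{figure}[ht]
\begin{prooftree}
\AxiomC{$[\neg A^i]$}\noLine\UnaryInfC{$\Pi$}\noLine\UnaryInfC{$\bot$}
\RightLabel{\scriptsize $c$-int}\UnaryInfC{$A^c$}
\DisplayProof\qquad
\AxiomC{$A^c$}\AxiomC{$\neg A^i$}
\RightLabel{\scriptsize $c$-elim}\BinaryInfC{$\bot$}
\end{prooftree}
\begin{prooftree}
\AxiomC{$A_j^+$}
\AxiomC{$[\neg D]$}\noLine\UnaryInfC{$\Pi_D$}\noLine\UnaryInfC{$A_2$}
\AxiomC{$[\neg D']$}\noLine\UnaryInfC{$\Pi'_{D'}$}\noLine\UnaryInfC{$A_1$}
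\RightLabel{\scriptsize $\lor_j$-int}\TrinaryInfC{$A_1\lor A_2$}
\end{prooftree}
\begin{prooftree}
\AxiomC{$A_1\lor A_2$}
\AxiomC{$[A_1^+]$}\noLine\UnaryInfC{$\Pi_1$}\noLine\UnaryInfC{$C$}
\AxiomC{$[A_2^+]$}\noLine\UnaryInfC{$\Pi_2$}\noLine\UnaryInfC{$C$}
\RightLabel{\scriptsize $\lor$-elim}\TrinaryInfC{$C$}
\DisplayProof\qquad
\AxiomC{$A_1\lor A_2$}\AxiomC{$\neg D$}
\RightLabel{\scriptsize $\lor_j$-syl}\BinaryInfC{$A_{3-j}$}
\end{prooftree}
\caption{Rules of $\NEW$, for $j\in\{1,2\}$. In $\lor_j$-int there is one deduction $\Pi_D$ for each $D\in A_1^-$ and one deduction $\Pi'_{D'}$ for each $D'\in A_2^-$. In $\lor_j$-syl, $D\in A_j^-$.}\label{fig:NEW}
\end{figure}

\begin{lemma}\label{lem:syntax}
$\vdash_{\NEW}A\leftrightarrow\tau A$ for every $A$. Moreover, $\Gamma\vdash_{\NEW}A$ iff $\tau\Gamma\vdash_{\IPC}\tau A$.
\end{lemma}
\begin{proof}
The first claim is proved by induction on complexity, and only disjunction needs comment. The formula $A_1\lor A_2$ is interderivable with
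\[(A_1^+\lor A_2^+)\land\bigwedge_{D\in A_1^-}(\neg D\to A_2)\land\bigwedge_{D\in A_2^-}(\neg D\to A_1).\]
One direction uses $\lor$-elim and $\lor_j$-syl. The other argues by cases on $A_1^+\lor A_2^+$ and uses $\lor_j$-int. Kernels and their translations are persistent, so the ordinary rules apply to their disjunctions. The induction hypothesis therefore lets us replace each component of the displayed formula by its translation.

For the second claim, $\tau$ turns each rule of $\NEW$ into a derived rule of $\IPC$. Conversely, an intuitionistic deduction consisting of pure formulas is a deduction in $\NEW$, and the first claim applies.
\end{proof}

\subsection{Soundness}

\begin{theorem}[Soundness]\label{thm:sound}
If $\Gamma\vdash_{\NEW}A$, then $\Gamma\Vdash_{\Ex}A$. If, in addition, $A$ and the members of $\Gamma$ are simple, then $\Gamma\Vdash A$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:syntax}, $\tau\Gamma\vdash_{\IPC}\tau A$. So every point of the Kripke model $\mathcal K$ that forces $\tau\Gamma$ forces $\tau A$. Both claims now follow from Theorem~\ref{thm:kripke}.
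\end{proof}

\subsection{Completeness}

We build the simulation base from an algebra, in a form that will be used again in Section~\ref{sec:fresh}. Let $L$ be a countable implicative semilattice with bounds $0\neq1$. That is, $L$ is a bounded meet-semilattice with an operation $\to$ such that $a\land b\leq c$ iff $a\leq b\to c$. Let $h:\Atb\to L$ be onto, with $h(\bot)=0$. The {\em diagram} $\Delta_h$ consists of the formulas
\[(p\land q)\to r\quad\text{if }h(p)\land h(q)\leq h(r),\qquad\qquad(p\to q)\to r\quad\text{if }(h(p)\to h(q))\leq h(r),\]
for $p,q,r\in\Atb$. Let $S_h$ consist of $\Ex$ and the corresponding rules $(p,q)/r$ and $(p\Rightarrow q)/r$. For a base $S$, put $F(S)=\{h(p)\mid\ \vdash_Sp\}$.

\begin{lemma}\label{lem:diagram}
$S_h$ is an explosive base, it supports $\Delta_h$, and $F(S_h)=\{1\}$. For every base $S$ that supports $\Delta_h$:
\begin{enumerate}
\item $F(S)$ is a proper filter, and $\vdash_Sp$ iff $h(p)\in F(S)$;
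\item every proper filter $G\supseteq F(S)$ is $F(S')$ for some extension $S'$ of $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on deductions, $Q\vdash_{S_h}t$ implies $\bigwedge h(Q)\leq h(t)$ for finite $Q$. So $S_h$ is a base and $F(S_h)\subseteq\{1\}$. It clearly supports the formulas of the first kind. If an extension $S$ of $S_h$ supports $p\to q$, then either $S+\{p\}$ is a base deriving $q$, or $p\vdash_S\bot$. As $S$ is explosive, $p\vdash_Sq$ in both cases. So $S_h$ supports the formulas of the second kind too.

Now let $S$ support $\Delta_h$. If $h(r)=1$, then $(r\to r)\to r\in\Delta_h$, so $\vdash_Sr$. The formulas of the first kind give the rest of (1), and the filter is proper because $\nvdash_S\bot$.

For (2), let $S'=S+h^{-1}(G)$. We show that $\vdash_{S'}t$ implies $h(t)\in G$. This proves both that $S'$ is a base and that $F(S')=G$. Take a finite $Q\subseteq h^{-1}(G)$ with $Q\vdash_St$, and choose $p$ with $h(p)=\bigwedge h(Q)\in G$. By (1), any extension of $S$ that derives $p$ derives all of $Q$, and hence $t$. So $S$ supports $p\to t$. The formulas of the second kind give $(h(p)\to h(t))\in F(S)\subseteq G$, and therefore $h(t)\in G$.
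\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
Suppose that infinitely many atoms do not occur in $\Gamma$. If $\Gamma\Vdash_{\Ex}A$, and in particular if $\Gamma\Vdash A$, then $\Gamma\vdash_{\NEW}A$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:kripke} and Lemma~\ref{lem:syntax} we may replace $\Gamma$ and $A$ by their translations. So assume that they are pure and that $\Gamma\nvdash_{\IPC}A$. Let $V$ be the set of their atoms. Let $L$ be the Heyting algebra of pure formulas over $V$ modulo equivalence provable from $\Gamma$, and write $[B]$ for the class of $B$. Put $h(p)=[p]$ for $p\in V\cup\{\bot\}$, and use the remaining atoms to make $h$ onto.

We show, by induction on the pure formula $B$ over $V$, that for every $S$ supporting $\Delta_h$,
\[S\text{ supports }B\qquad\text{iff}\qquad[B]\in F(S).\]
Basic sentences and conjunctions follow from Lemma~\ref{lem:diagram}(1). Suppose that the claim holds for $B$, and let $a\in L$. Then
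\[([B]\to a)\in F(S)\qquad\text{iff}\qquad a\in F(S')\text{ for every extension }S'\text{ of }S\text{ that supports }B.\]
Indeed, left to right is clear. If $([B]\to a)\notin F(S)$, the filter generated by $F(S)$ and $[B]$ omits $a$, and Lemma~\ref{lem:diagram}(2) applies to it.

This equivalence settles the case of implication. It also turns the clause for $B\lor C$ into the following condition: for all extensions $S'$ and all $a\in L$, if $[B]\to a$ and $[C]\to a$ are in $F(S')$, then so is $a$. The condition follows from $[B\lor C]\in F(S)$, and it implies $[B\lor C]\in F(S)$ by taking $S'=S$ and $a=[B\lor C]$.

Since $F(S_h)=\{1\}$, the explosive base $S_h$ supports $\Gamma$ but not $A$. Hence $\Gamma\nVdash_{\Ex}A$.
\end{proof}

\begin{remark}\label{rem:strong}
Let $A^\circ$ be obtained from $A$ by replacing every $B^c$ by $\neg\neg B^i$. Then $\Gamma\vDash A$ iff $\Gamma^\circ\Vdash A^\circ$, and $\Gamma\vdash_{\NEB}A$ iff $\Gamma^\circ\vdash_{\IPC}A^\circ$. So the soundness and completeness of $\NEB$ is the case of Theorems~\ref{thm:sound} and~\ref{thm:complete} in which all formulas are pure. The condition on $\Gamma$ is not stated in~\cite{BPP}, but the proof given there uses it when it assigns fresh atoms to subformulas.
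\end{remark}

\begin{corollary}\label{cor:pspace}
For finite $\Gamma$, the relations $\Gamma\vdash_{\NEW}A$ and $\Gamma\Vdash_{\Ex}A$ coincide and are PSPACE-complete. On simple formulas they also coincide with $\Gamma\Vdash A$.
\end{corollary}
\begin{proof}
Only the complexity remains to be shown. Derivability in $\IPC$ is PSPACE-complete~\cite{Statman}, which gives hardness. A formula of size $n$ has at most $n$ branches, each a conjunction of $O(n)$ leaves and copies of $\top$. So $\tau\Gamma$ and $\tau A$ can be computed in polynomial time as graphs in which repeated subformulas are shared. Name each node by a new atom and add the defining equivalences as premises. This gives an intuitionistic sequent of polynomial size that is derivable iff $\tau\Gamma\vdash_{\IPC}\tau A$.
\end{proof}

\section{On the role of \textit{ex falso}}\label{sec:efq}

It is natural to hope that the second half of Theorem~\ref{thm:sound} holds for all formulas, or that it does after some change in the rules. We show that neither is the case. The reason is that a base without \textit{ex falso} can prevent its extensions from supporting $x\lor\neg x$ unless they decide $x$. Classical conjunctions can then express functional dependence, and we can use the problem that underlies the lower bound for propositional dependence logic~\cite{Virtema}.

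A {\em dependency quantified Boolean formula} $\Phi$ consists of a pure formula $\varphi$ in atoms $x_1,\dots,x_n,y_1,\dots,y_m$, with $n,m\geq1$, and of sets $X_1,\dots,X_m\subseteq\{x_1,\dots,x_n\}$. It is {\em true} if there are Boolean functions $f_1,\dots,f_m$ of the $x_j$, with $f_k$ depending only on $X_k$, such that $\varphi$ is true under every valuation that gives each $y_k$ the value of $f_k$. Deciding whether $\Phi$ is true is NEXPTIME-complete~\cite{PRA}.

Take new atoms $\bar x_1,\dots,\bar x_n,a_0,\dots,a_{n-1}$, and put $a_n=\bot$. Let $\Gamma_\Phi$ consist of $\neg\neg\varphi$ and, for $1\leq j\leq n$, the formulas
\[\neg(x_j\land\bar x_j),\qquad(x_j\to a_j)\to a_{j-1},\qquad(\bar x_j\to a_j)\to a_{j-1}.\]
Finally, let
\[C_k=\Bigl(\bigwedge_{x\in X_k}(x\lor\neg x)\land y_k^c\land(\neg y_k)^c\Bigr)^c\qquad\text{and}\qquad A_\Phi=C_1\lor(C_2\lor\cdots(C_m\lor a_0)\cdots).\]

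\begin{theorem}\label{thm:nexp}
$\Phi$ is true iff $\Gamma_\Phi\nVdash A_\Phi$. Hence weak validity is coNEXPTIME-hard.
\end{theorem}
\begin{proof}
We first observe that $\Gamma_\Phi\nVdash A_\Phi$ iff some base $S$ supports $\Gamma_\Phi$ but supports none of $C_1,\dots,C_m,a_0$. From left to right, apply Lemma~\ref{lem:or} $m$ times, recalling that a classical formula which fails in a base fails in its extensions. From right to left, pass to an $a_0$-saturated extension of $S$ and apply the same lemma, starting from the innermost disjunction. Below, valuations are restricted to the atoms $x_j$ and $y_k$.

\medskip
($\Leftarrow$) Let $S$ be such a base. Since $S$ supports $\neg\neg\varphi$, the valuation of each maximal extension satisfies $\varphi$, by Lemma~\ref{lem:decided}.

An extension that does not derive $a_{j-1}$ supports neither $x_j\to a_j$ nor $\bar x_j\to a_j$. So it has an extension deriving $x_j$ but not $a_j$, and one deriving $\bar x_j$ but not $a_j$. By induction on $j$, and because $S$ supports $\neg(x_j\land\bar x_j)$, every assignment to $x_1,\dots,x_n$ is realized by a maximal extension of $S$.

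Suppose that two maximal extensions $E,E'$ agree on $X_k$ and disagree on $y_k$. For each $x\in X_k$, either both contain the axiom for $x$ or both contain the rule $x/\bot$. So the extension $E\cap E'$ of $S$ supports $x\lor\neg x$. It also supports $y_k^c$ and $(\neg y_k)^c$. Then $S$ supports $C_k$, a contradiction. Thus, among the maximal extensions, the value of $y_k$ is a function $f_k$ of the values of $X_k$. These functions show that $\Phi$ is true.

\medskip
($\Rightarrow$) Let $f_1,\dots,f_m$ witness the truth of $\Phi$. Call a valuation {\em good} if it gives each $y_k$ the value of $f_k$. Let $S$ consist of the rules
\[(x_j\Rightarrow a_j)/a_{j-1},\quad(\bar x_j\Rightarrow a_j)/a_{j-1},\quad(x_j,\bar x_j)/\bot,\quad\bot/a_{j-1},\quad(\bot\Rightarrow x_j)/x_j\]
for $1\leq j\leq n$, together with the rule $R_\sigma$ from the proof of Lemma~\ref{lem:star} for every valuation $\sigma$ that is not good.

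We first show that $S$ derives neither $a_0$ nor $\bot$. For a binary string $s$ of length at most $n$, let
\[u_s=\{x_j\mid s_j=1\}\cup\{\bar x_j\mid s_j=0\}\cup\{a_j\mid j<|s|\}.\]
When $|s|=n$, add to $u_s$ the atoms $y_k$ with $f_k(s)=1$, and put $u_s'=u_s\cup\{\bot\}$. Ordered by inclusion, these sets form a Kripke model in which we treat $\bot$ as an ordinary atom. Every rule of $S$, read as an implication, holds in this model:
\begin{enumerate}
\item A point lacking $a_{j-1}$ is some $u_s$ with $|s|<j$. It lies below a point that has $x_j$ and lacks $a_j$, and below one that has $\bar x_j$ and lacks $a_j$.
\item No point has both $x_j$ and $\bar x_j$, and every point that has $\bot$ has $a_{j-1}$.
\item A point lacking $x_j$ lies below some $u'_s$ lacking $x_j$.
\item Suppose that $\sigma$ is not good, and that a point lacks $\bot$ and has all atoms true under $\sigma$. It lies below some $u_s$ with $|s|=n$. The valuation given by $u_s$ is good, so $u_s$ has an atom $p$ that is false under $\sigma$. Thus the premise $p\Rightarrow\bot$ of $R_\sigma$ fails.
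\end{enumerate}
The empty set is a point of the model, so $S$ derives no basic sentence. In particular, it is a base.

Because of the rules $R_\sigma$, every maximal extension of $S$ has a good valuation. So $S$ supports $\neg\neg\varphi$. It clearly supports $\neg(x_j\land\bar x_j)$. If an extension $T$ supports $x_j\to a_j$, then $x_j\vdash_Ta_j$ or $x_j\vdash_T\bot$. The second alternative implies the first, so $\vdash_Ta_{j-1}$. The same argument applies to $\bar x_j$. Hence $S$ supports $\Gamma_\Phi$.

Next we show that every extension $T$ of $S$ that supports $x_j\lor\neg x_j$ decides $x_j$. Suppose that $x_j\nvdash_T\bot$, and let $T'$ be $T$ together with the rule $(x_j\Rightarrow\bot)/\bot$. This rule is valid in the base $T+\{x_j\}$, so $T'$ is a base. No extension of $T'$ supports $\neg x_j$. By Lemma~\ref{lem:or}, all saturated extensions of $T'$ derive $x_j$, and so $\vdash_{T'}x_j$. In a deduction showing this, replace each lowermost application of the new rule, with everything above it, by the assumption $\bot$. We obtain $\bot\vdash_Tx_j$, and the rule $(\bot\Rightarrow x_j)/x_j$ gives $\vdash_Tx_j$.

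If $S$ supported $C_k$, some extension would therefore decide all of $X_k$ and still have maximal extensions disagreeing on $y_k$. This is impossible, since their valuations are good. So $S$ is as required.

\medskip
Finally, $\Gamma_\Phi\Vdash A_\Phi$ iff $\Vdash\bigwedge\Gamma_\Phi\to A_\Phi$, and this formula is computable from $\Phi$ in polynomial time.
\end{proof}

\begin{corollary}\label{cor:unsound}
There are a finite $\Gamma$ and a formula $A$ such that $\Gamma\vdash_{\NEW}A$ and $\Gamma\nVdash A$.
\end{corollary}
\begin{proof}
Take $n=m=1$, $X_1=\{x_1\}$ and $\varphi=(y_1\leftrightarrow x_1)$. Then $\Phi$ is true, so $\Gamma_\Phi\nVdash C_1\lor a_0$. The branches of $C_1$ are equivalent to $(x_1\lor\neg x_1)\land y_1$ and $(x_1\lor\neg x_1)\land\neg y_1$. In the presence of $\Gamma_\Phi$, the negation of the first yields $\neg y_1$, then $\neg x_1$, and so $a_0$. The negation of the second yields $\neg\neg y_1$, then $\neg\bar x_1$, and so $a_0$. Since $C_1^+=\top$, the rule $\lor_1$-int gives $\Gamma_\Phi\vdash_{\NEW}C_1\lor a_0$.
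\end{proof}

This defect is shared by every complete schematic calculus. To {\em substitute} a pure formula $B$ for an atom $p$ is to replace $p^i$ by $B^i$ and $p^c$ by $B^c$. By a {\em logic} we mean a relation between finite sets of formulas and formulas that is reflexive and closed under weakening, cut and such substitutions. In the next theorem all sets of premises are finite.

\begin{theorem}\label{thm:least}
$\vdash_{\NEW}$ is the least logic that contains $\Vdash$. Consequently, $\Vdash$ is not closed under substitution, and no logic is both sound and complete for it.
\end{theorem}
\begin{proof}
Kernels and branches commute with the substitution of pure formulas, so $\vdash_{\NEW}$ is a logic. It contains $\Vdash$ by Theorem~\ref{thm:complete}. Let $\vdash^*$ be any logic containing $\Vdash$. We show that $\vdash^*A\leftrightarrow\tau A$, by induction on complexity.

If $A$ is a basic sentence, a conjunction or an implication, then $A\leftrightarrow\tau A$ is a weak consequence of the corresponding equivalences for its immediate subformulas, and we apply cut. If $A=B^c$, it is a weak consequence of $B^i\leftrightarrow\tau(B^i)$. Indeed, both $\Vdash^G_SB^c$ and $\Vdash^G_S\neg\neg\tau(B^i)$ depend only on which maximal extensions of $S$ support $B^i$ and $\tau(B^i)$, respectively, and in the same way.

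Let $A=B\lor C$. Obtain $A_0$ by replacing each leaf $U$ of $B$ and $C$ by its own atom $q_U$, keeping the superscripts in place. Then $A_0$ is simple, so $\Vdash A_0\leftrightarrow\tau A_0$ by Theorem~\ref{thm:kripke}. Substituting $\tau U$ for each $q_U$, we get $\vdash^*A_1\leftrightarrow\tau A$, where $A_1$ is $A$ with each of these leaves replaced by its translation.

In a base that supports all the equivalences $U\leftrightarrow\tau U$, the persistent formulas $U$ and $\tau U$ are supported by the same extensions. By Clauses 4 and 6 and Lemma~\ref{lem:mono}(3), so are $A$ and $A_1$. Thus $A\leftrightarrow A_1$ is a weak consequence of these equivalences. The induction hypothesis and cut give $\vdash^*A\leftrightarrow\tau A$.

Now suppose that $\Gamma\vdash_{\NEW}A$. Then $\tau\Gamma\Vdash\tau A$, by Lemma~\ref{lem:syntax} and Theorem~\ref{thm:sound}. So $A$ is a weak consequence of $\Gamma$ and the formulas $B\leftrightarrow\tau B$ for $B\in\Gamma\cup\{A\}$. By cut, $\Gamma\vdash^*A$.

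Finally, $\Vdash$ is reflexive and closed under weakening and cut. If it were closed under substitution it would contain $\vdash_{\NEW}$, contradicting Corollary~\ref{cor:unsound}.
\end{proof}

\section{On the role of fresh atoms}\label{sec:fresh}

We turn to the hypothesis of Theorem~\ref{thm:complete}. Let $\mathrm{Th}_2$ be the set of true sentences of second-order arithmetic, in the language $0,1,+,\times,=,\in$.

\begin{theorem}\label{thm:soa}
For every finite $V\subseteq\At$ there is a decidable set $\Gamma$ of pure, disjunction-free formulas, containing no atom of $V$, such that each of the sets
\[\{A\mid\Gamma\Vdash A\},\qquad\{A\mid\Gamma\Vdash_{\Ex}A\},\qquad\{A\mid\Gamma\vDash A\}\]
is many-one equivalent to $\mathrm{Th}_2$.
\end{theorem}

The set $\Gamma$ will be essentially a diagram $\Delta_h$. In Theorem~\ref{thm:complete} the algebra contained all the disjunctions we needed. We now choose one that lacks them, so that the semantics has to supply them. The algebra is presented as a family of upward closed sets, following the representations of implicative semilattices in~\cite{Kohler,BJ}.

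Let $\Omega=\mathbb N\times2^{\mathbb N}$. A {\em node} is a finite sequence of elements of $\Omega$. A {\em matrix of length $k\geq1$} is a quantifier-free arithmetical formula $\theta$, considered as a formula in the pairs of variables $\alpha_1=(n_1,Y_1),\dots,\alpha_k=(n_k,Y_k)$. It is true or false at each node of length $k$. The partial order $W$ consists of:
\begin{enumerate}
\item the nodes, ordered by extension;
\item for each matrix $\theta$ of length $k$, a point $m_\theta$ above exactly the nodes of length less than $k$ and the nodes of length $k$ at which $\theta$ is false;
\item a point $m_*$ above all nodes;
\item a greatest point $e$.
\end{enumerate}
The points $m_\theta$ and $m_*$ are pairwise incomparable, and the empty node is the least point.

A {\em cylinder} is the set of nodes of a given length with given numbers and given finite initial segments of their sets. The cylinders and the singletons of points that are not nodes form a basis of compact open sets for a topology on $W$. A {\em block} is a finite union of such sets. Write $\dn C$ for the downward closure of $C$, and put
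\[L=\{W\setminus\dn C\mid C\text{ is a block}\}.\]

\begin{lemma}\label{lem:space}
$L$ is a bounded implicative semilattice of closed, upward closed sets. Its operations are computable and its order is decidable, in terms of blocks. Moreover:
\begin{enumerate}
\item if $w\nleq w'$, then some member of $L$ contains $w$ but not $w'$;
\item for each $w$, some member of $L$ omits $w$ and contains every $w'>w$.
\end{enumerate}
\end{lemma}
\begin{proof}
The downward closure of a cylinder is the finite union of its truncations. Once its number variables are fixed, a matrix depends on a computable finite set of bits of its set variables. It follows that, for blocks $C$ and $D$, the sets $D\cap\dn C$ and $D\setminus\dn C$ are blocks computable from $C$ and $D$. In particular, $\dn C$ is open.

The bounds of $L$ are given by $C=\{e\}$ and $C=\emptyset$. With the usual implication of upward closed sets, we have
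\[(W\setminus\dn C)\cap(W\setminus\dn D)=W\setminus\dn(C\cup D),\qquad(W\setminus\dn C)\to(W\setminus\dn D)=W\setminus\dn(D\setminus\dn C).\]
Also, $W\setminus\dn C\subseteq W\setminus\dn D$ iff $D\setminus\dn C$ is empty.

For (1), take $C=\{w'\}$ if $w'$ is not a node. Otherwise take for $C$ a cylinder around $w'$ small enough that $w\notin\dn C$. For (2), take for $C$ a cylinder or singleton containing $w$.
\end{proof}

Fix a computable $h:\Atb\to L$ that maps $\bot$ to $\emptyset$, the atoms in $V$ to $W$, and $\At\setminus V$ onto $L$. Then $\Delta_h$ is decidable. For pure $A$, let $\val A$ be the set of points that force $A$ in the Kripke model on $W$ with valuation $h$. For a base $S$ that supports $\Delta_h$, put $Z(S)=\bigcap F(S)$.

\begin{lemma}\label{lem:simulation}
If $S$ supports $\Delta_h$ and $A$ is pure, then $S$ supports $A$ iff $Z(S)\subseteq\val A$.
\end{lemma}
\begin{proof}
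The set $Z(S)$ is upward closed, and it can only shrink when $S$ is extended. For $w\in Z(S)$, the members of $L$ that contain $w$ form a proper filter containing $F(S)$. By Lemmas~\ref{lem:diagram}(2) and~\ref{lem:space}(1), there is an extension $S_w$ of $S$ with $Z(S_w)=\{w'\mid w'\geq w\}$. We now use induction on $A$. Conjunctions are immediate.
\begin{enumerate}
\item $A=p\in\Atb$. If $\vdash_Sp$, then $Z(S)\subseteq h(p)$ by definition. Conversely, let $Z(S)\subseteq h(p)=W\setminus\dn C$. The compact set $C$ is disjoint from the intersection of the filter $F(S)$ of closed sets, and hence from one of its members $U$. Since $U$ is upward closed, $U\subseteq h(p)$. So $h(p)\in F(S)$, and $\vdash_Sp$.

\item $A=B\to C$. Both sides are equivalent to $Z(S)\cap\val B\subseteq\val C$. For the right-hand side this is because $Z(S)$ is upward closed. For the left-hand side it follows from the induction hypothesis, using the extensions $S_w$ in one direction.

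\item $A=B\lor C$. As in the previous case, $B\Vdash^L_{S'}t$ iff $Z(S')\cap\val B\subseteq h(t)$, and likewise for $C$. So Clause 6 holds if $Z(S)\subseteq\val B\cup\val C$. Conversely, suppose that $w\in Z(S)$ lies outside $\val B\cup\val C$. Choose $t$ such that $h(t)$ is as in Lemma~\ref{lem:space}(2). Then $B\Vdash^L_{S_w}t$ and $C\Vdash^L_{S_w}t$, but $\nvdash_{S_w}t$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:soa}]
We have $Z(S_h)=W$, and $S_h$ is explosive. So, by Lemma~\ref{lem:simulation}, a pure formula $A$ follows from $\Delta_h$ in any of the three senses iff $\val A=W$.

For a matrix $\theta$ of length $k$, choose atoms with $h(p_\theta)=W\setminus\dn m_\theta$ and $h(p_*)=W\setminus\dn m_*$, and put $E_\theta=p_\theta\lor p_*$. This formula fails exactly at the nodes of length less than $k$ and at the nodes of length $k$ where $\theta$ is false. Let $G_k$ be $E_\theta$ for the matrix $0=1$ of length $k$. Then $G_k$ fails exactly at the nodes of length at most $k$.

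By passing to prenex form and adding dummy quantifiers, any sentence of second-order arithmetic can be effectively put in the form
\[\psi=\neg\exists\alpha_1\neg\exists\alpha_2\cdots\neg\exists\alpha_k\,\theta,\]
with $\theta$ a matrix of length $k$. Define $A_k=E_\theta$, and $A_j=A_{j+1}\to G_{j+1}$ for $j<k$.

A node $w$ of length $j<k$ fails to force $A_j$ iff some node $w'\geq w$ of length at most $j+1$ forces $A_{j+1}$. Since forcing is preserved upwards, we may take $w'$ to have length $j+1$. By downward induction on $j$, a node of length $j$ therefore forces $A_j$ iff it satisfies $\neg\exists\alpha_{j+1}\cdots\neg\exists\alpha_k\,\theta$. As the empty node is the least point, $\val{A_0}=W$ iff $\psi$ is true.

Let $\Gamma$ consist of the formulas of $\Delta_h$ that contain no atom of $V$. A base supports $\Delta_h$ iff it supports $\Gamma\cup V$. To see this, choose an atom $u\notin V$ with $h(u)=W$. Any base that supports $\Gamma$ derives $u$, and each formula of $\Delta_h$ becomes one of $\Gamma$ when the atoms of $V$ are replaced by $u$. Consequently $\psi$ is true iff $\bigwedge V\to A_0$ follows from $\Gamma$, in any of the three senses. Here the empty conjunction is $\top$. This reduces $\mathrm{Th}_2$ to each of the three sets.

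For the converse reductions, code bases by sets of numbers. Deducibility is arithmetical in the base, and the semantic clauses quantify only over bases and basic sentences. So ``$S$ supports $A$'' is expressed by a second-order formula computable from $A$. The statement ``$S$ supports $\Gamma$'' is expressed by a single second-order formula, since $\Gamma$ is decidable and its members have only two shapes. Thus each of the three sets reduces to $\mathrm{Th}_2$.
\end{proof}

The formulas derivable from a decidable set in $\NEW$ or in $\NEB$ form a recursively enumerable set. Together with Theorem~\ref{thm:complete} and Remark~\ref{rem:strong}, this gives the exact range of completeness.

\begin{corollary}
Let $V\subseteq\At$. Then $\NEW$ is complete for weak validity, for all sets of premises that avoid $V$, iff $V$ is infinite. The same holds for $\NEB$ and strong validity.
\end{corollary}

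\begin{remark}
Infinitary rules of the usual kind do not help. In an effectively presented calculus with $\omega$-rules, the consequences of a decidable set form a $\Pi^1_1$ set, and $\mathrm{Th}_2$ is not $\Pi^1_n$ for any $n$.
\end{remark}

\begin{remark}
The formulas $A_0$ do not contain $\bot$, and the argument also applies to Sandqvist's original semantics~\cite{Sandqvist}. One removes $\bot$ from the basic sentences, drops $\Ex$ from $S_h$, and allows the improper filter in Lemma~\ref{lem:diagram}. Lemma~\ref{lem:simulation} then holds for $\bot$-free formulas, with the same proof. So support in the decidable base $S_h$ is many-one equivalent to $\mathrm{Th}_2$. By contrast, support is recursively enumerable for the finitely presented bases of~\cite{Search}.
\end{remark}

\section{Conclusion}

We have shown that the weak ecumenical semantics determines a natural deduction system, $\NEW$, which is the least logic containing its validities. The system captures weak validity exactly on simple formulas, and on all formulas when bases contain \textit{ex falso}. Without these restrictions no substitution-closed calculus is exact. Thus consistency of bases can replace atomic \textit{ex falso} in the strong semantics, but not in the weak one. In both semantics completeness needs an infinite reserve of atoms, and without that reserve consequence can be as complex as second-order arithmetic.

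One question is left open. For formulas that are not simple and bases that are not explosive, Theorem~\ref{thm:nexp} gives only a lower bound. We do not know whether weak validity is decidable there, or whether it can be axiomatized by rules that treat atoms differently from compound formulas. It would also be interesting to apply saturated bases to the other combinations of local and global clauses suggested in~\cite{BPP}.

\end{document}
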